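\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sbar}{\overline S}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
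\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Shioda--Inose structure of the Drell--Yan K3 surface\\ and its fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the transcendental lattice of the K3 surface of Drell--Yan scattering, both as an integral Hodge structure and as a Galois module. Its Shioda--Inose partner is the Jacobian of an explicit curve of genus two and is not a product of elliptic curves. A Shioda--Inose structure exists over a field exactly when that field contains an explicit number field of degree $16$. Its cohomological version exists exactly when the quaternion algebra $(3,-5)$ splits. We also show that the optimal level of the associated modular form is $40$, compute the $L$-function at all primes, and prove that the Brauer group of the surface is that of $\QQ$.
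\end{abstract}

\section{Introduction}

The Feynman integrals needed for precise collider predictions often involve square roots, and the geometry of the corresponding hypersurfaces governs how they can be evaluated. For the two-loop mixed electroweak and strong corrections to Drell--Yan scattering \cite{BDMS}, the hypersurface is
\begin{equation}\label{eq:DY}
X_{DY}\colon\ w^2=4xy^2z(x-z)^2+(x+y)^2(xy+z^2)^2
\end{equation}
in $\PP(1,1,1,3)$. Besier, Festi, Harrison and Naskr\k{e}cki \cite{BFHN} proved that its minimal resolution $S$ is a K3 surface of geometric Picard number $19$ with discriminant group $(\ZZ/2\ZZ)^2\times\ZZ/6\ZZ$. They also related $S$ to a product of two elliptic curves and to a newform of weight $2$ and level $160$.

We sharpen each part of their theorem. Throughout, $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{t:Main1}
The Drell--Yan K3 surface $S$ has the following properties.
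\begin{enumerate}
\item[(a)] $\Pic\Sbar\cong U(2)\oplus E_8(-1)^2\oplus\langle-6\rangle$ and $T_S\cong U(2)\oplus\langle6\rangle$.
\item[(b)] The involution $(x:y:z:w)\mapsto(xy:z^2:yz:-yz^2w)$ gives a Shioda--Inose structure over $\CC$. The abelian surface of every Shioda--Inose structure on $S$ is geometrically the Jacobian of
\[
y^2=x\big((x^2+4\varphi x+2)^2-8\varphi^5x^2\big),
\]
which is not a product of elliptic curves.
\item[(c)] Let $F\subset\CC$ be a field. Then $S$ has a Shioda--Inose structure over $F$ if and only if $F$ contains the field $\QQ(i,\sqrt2,\sqrt\varphi)$ of degree $16$. It has a cohomological Shioda--Inose structure over $F$ if and only if the quaternion algebra $(3,-5)$ splits over $F$.
\item[(d)] Let $f$ be any newform of weight $2$, level $40$ and character $\big(\frac{10}{\cdot}\big)$. Then, including the Euler factors at the bad primes,
\[
L(H^2(\Sbar),s)=\zeta(s-1)^{18}\,L\big(\big(\tfrac5\cdot\big),s-1\big)\,L(\Sym^2f,s).
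\]
Every newform with the same projective Galois representation has level divisible by $40$.
\item[(e)] The map $\Br\QQ\to\Br S$ is an isomorphism.
\end{enumerate}
\end{theorem}

The algebra $(3,-5)$ is ramified exactly at $2$ and $5$. A number field therefore splits it if and only if all its places above $2$ and $5$ have even local degree.

We fix the terminology. Fields of characteristic zero are taken inside $\CC$, and $G_F=\Gal(\overline F/F)$. For a surface $X$ over $F$, the transcendental lattice $T_X$ is taken in $H^2(X(\CC),\ZZ(1))$, so that $G_F$ acts on $T_X\otimes\widehat\ZZ$ by isometries. A map of such lattices is \emph{equivariant} if it commutes with this action.

\begin{definition}
Let $X$ be a K3 surface over $F$. A \emph{Shioda--Inose structure over $F$} consists of a Nikulin involution $\iota$ of $X$, an abelian surface $B$, and an isomorphism between $\Kum(B)$ and the minimal resolution $Y$ of $X/\iota$, all defined over $F$, such that push-forward is an isometry $T_X(2)\cong T_Y$. A \emph{cohomological Shioda--Inose structure over $F$} is an abelian surface $B$ over $F$ with an equivariant Hodge isometry $T_X\cong T_B$.
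\end{definition}

The first kind of structure induces the second. Over $\CC$ each exists if and only if the other does \cite[Theorem 6.3]{Mor}. Part (c) shows that this equivalence fails over number fields.

Most of our arguments work in a family. For $\lambda\ne0,-1,8$, let $S_\lambda$ be the minimal model of
\begin{equation}\label{eq:family}
\omega^2=h(h-\lambda),\qquad h=\frac{(1+u)(1+v)(1+uv)}{uv}.
\end{equation}
We shall see that $S=S_4$, and that every complex K3 surface with the Picard lattice of $S$ is some $S_\lambda$. Write $\lambda=4c/(c-1)^2$, and put
\[
r_1=\sqrt{c(c-2)},\qquad r_2=\sqrt{1-2c},\qquad M_\lambda=\QQ\big(i,r_1,r_2,\sqrt{2(8-\lambda)}\big).
\]

\begin{theorem}\label{t:Main2}
Let $\lambda\in F\setminus\{0,-1,8\}$, and assume that $S_\lambda$ has geometric Picard number $19$.
\begin{enumerate}
\item[(a)] The lattices of $S_\lambda$ are those of Theorem~\ref{t:Main1}(a).
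\item[(b)] The involution $\iota(u,v,\omega)=(v,u,-\omega)$ gives a Shioda--Inose structure over $\CC$. The abelian surface of every Shioda--Inose structure is geometrically the Jacobian of
\begin{equation}\label{eq:C}
y^2=x\Big(\big(x^2+4(2c-1)x+2(2c-1)(c-2)(c-1)^2\big)^2-8c^3(2c-1)x^2\Big).
\end{equation}
\item[(c)] There is a cohomological Shioda--Inose structure over $F$ if and only if the quaternion algebra $\big(3,(\lambda+1)(\lambda-8)\big)$ splits over $F$.
\item[(d)] If $i\in F$, there is a Shioda--Inose structure over $F$ if and only if $M_\lambda\subset F$.
\end{enumerate}
\end{theorem}

We remove the hypothesis $i\in F$ from part (d) only for $\lambda=4$.

Theorem~\ref{t:Main1}(b) corrects \cite[\S5.1]{BFHN}, where the Shioda--Inose partner is said to be a product of elliptic curves. The transcendental lattice of that product contains $T_S$ with index two (Remark~\ref{r:correction}), so statements about rational cohomology are unaffected. In particular, part (d) agrees with the point count given there for primes $p\geq7$. The algebraic part of $\Br S$ was computed in \cite[\S3.3]{BFHN}, and part (e) adds the transcendental part.

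The lattice $U(2)\oplus\langle6\rangle\cong\langle2\rangle\oplus\langle-2\rangle\oplus\langle6\rangle$ has appeared before. Dardanelli and van Geemen \cite{DvG} found it for Hessians of cubic surfaces with three nodes, and Bertin and Lecacheux \cite{BL} for certain quotients of the Ap\'ery--Fermi surfaces. For Picard number $20$, fields of definition of the Shioda--Inose construction were studied by Hulek and Sch\"utt \cite{HS}. Our descent arguments use the cocycle of a $\QQ$-curve \cite{Rib,Que}, as do Fit\'e and Guitart \cite{FG}, and the Galois action on the isogeny tree, an idea of Elkies \cite{Elk}.

Section~\ref{sec:background} recalls the elliptic curve of the sunrise integral, and Section~\ref{sec:picard} presents $S$ as a base change of it. In Section~\ref{sec:T} we compute the transcendental lattice, proving part (a) of both theorems. Parts (b) are proved in Section~\ref{sec:SI}, and the statements on fields of definition in Section~\ref{sec:fields}. Section~\ref{sec:modular} treats the modular form and the Brauer group. No proof needs a computer.

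\section{Background on the sunrise curve}\label{sec:background}

Let $\cE\to\PP^1$ be the rational elliptic surface defined by the function $h(u,v)$ in \eqref{eq:family}. This is the family of curves attached to the equal-mass sunrise integral, with $h+1=p^2/m^2$ \cite{BV}, and it is the modular surface of $\Gamma_1(6)$ \cite{Bea}. Its singular fibres are $I_6,I_3,I_2,I_1$ at $h=\infty,0,-1,8$. Its Mordell--Weil group is $\ZZ/6\ZZ$ and is defined over $\QQ$. The components of the fibre $I_6$ correspond to the edges of the Newton hexagon of
\[
h-2=u+u^{-1}+v+v^{-1}+uv+(uv)^{-1},
\]
and each of them meets exactly one section.

The Tate normal form, with $(0,0)$ of order six, is
\begin{equation}\label{eq:Tate}
y^2+(h+2)xy+h(h+1)y=x^3+hx^2 .
\end{equation}
Completing the square and translating gives $E_h\colon y^2=x(x^2+ax+b)$, where
\[
a=h^2-4h-8,\qquad b=16(h+1),\qquad D:=a^2-4b=h^3(h-8).
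\]
Thus $h$ is a coordinate on $X_0(6)$. The Atkin--Lehner involutions are determined by their action on the cusps:
\[
w_2(h)=-8/h,\qquad w_3(h)=(8-h)/(h+1),\qquad w_6=w_2w_3 .
\]

Given $\lambda\neq0,-1,8$, we fix a solution $g$ of
\begin{equation}\label{eq:g}
\lambda=\frac{32\,g(g+1)(8-g)}{(g^2+8)^2}.
\end{equation}
Put $g'=w_3(g)$ and $c=gg'/8$. Then $\lambda=4c/(c-1)^2$ and $g+g'=8-8c$. The involution $w_3$ fixes $c$ and $w_2$ inverts it, so the solutions of \eqref{eq:g} are the four numbers $w_d(g)$ with $d\mid6$. Moreover
\begin{equation}\label{eq:roots}
1+\lambda=\Big(\frac{c+1}{c-1}\Big)^2,\qquad 2(8-\lambda)=\Big(\frac{g-g'}{2(c-1)}\Big)^2 .
\end{equation}
The involution $w_2$ negates both fractions, while $w_3$ negates only the second. In particular the four solutions are distinct.

If $\lambda\in F$ and $\sigma\in G_F$, define $d(\sigma)\in\{1,2,3,6\}$ by $\sigma(g)=w_{d(\sigma)}(g)$. Let $\epsilon\colon G_F\to\{\pm1\}$ be the character of $\sqrt{2(1+\lambda)(8-\lambda)}$. By \eqref{eq:roots},
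\begin{equation}\label{eq:d}
2\mid d(\sigma)\iff\sigma\text{ moves }\sqrt{1+\lambda},\qquad\quad 3\mid d(\sigma)\iff\epsilon(\sigma)=-1 .
\end{equation}

From now on $E=E_g$ and $E'=E_{g'}$, with coefficients $a,b,D$ and $a',b',D'$. These two curves are $3$-isogenous. Expanding in $g+g'$ and $gg'$ gives
\begin{equation}\label{eq:products}
aa'=-192(c^2-4c+1),\qquad bb'=48^2,\qquad DD'=(192c^2)^2 .
\end{equation}

\section{The Drell--Yan surface as a base change}\label{sec:picard}

\subsection{An elliptic fibration with six-torsion}

The surface $S_\lambda$ is the base change of $\cE$ to the conic $\omega^2=h(h-\lambda)$, which is branched over $h=0$ and $h=\lambda$. Its singular fibres are $3I_6+2I_2+2I_1$, so it is a K3 surface. A fibration of $S$ with these reducible fibres occurs in the computer search of \cite[\S4.2]{BFHN}.

\begin{proposition}\label{p:model}
There is an isomorphism $S_4\cong S$ over $\QQ$. It takes $\iota$ to the involution of Theorem~\ref{t:Main1}(b).
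\end{proposition}

\begin{proof}
In the coordinates $s=y/z$, $t=z/x$, $W=w/(xyz)$, equation \eqref{eq:DY} reads
\[
W^2=Q^2+4(t-1)^2/t,\qquad Q=s+s^{-1}+t+t^{-1}.
\]
Parametrise the conic $\omega^2=h(h-4)$ by $h=s+2+s^{-1}$ and $\omega=s-s^{-1}$. On $S_4$ put
\[
t=-uv,\qquad W=(v+u^{-1})-(u+v^{-1}).
\]
Then $Q=(v+u^{-1})+(u+v^{-1})$, and so $W^2-Q^2=-4(1+uv)^2/uv=4(t-1)^2/t$. The resulting map is birational, because $v=2(1-t)/(Q-W)$. A birational map of K3 surfaces is an isomorphism. Both involutions act by $(s,t,W)\mapsto(s^{-1},t,-W)$.
\end{proof}

The deformations of the K3 surface of Bhabha scattering considered in \cite{FvS} form the Ap\'ery--Fermi pencil $\sum_{j=1}^3(X_j+X_j^{-1})=k$. By \cite{BFHN}, the surface $S$ is birational to none of them. It is, however, isogenous to one.

\begin{corollary}
Over $\CC$ there are rational maps of degree two, in both directions, between $S_\lambda$ and the Ap\'ery--Fermi surface with $k^2=4-32/\lambda$. For the Drell--Yan surface, $k^2=-4$.
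\end{corollary}

\begin{proof}
With $u=X_1/X_2$, $v=X_2/X_3$ and $\tau=\sum X_j$, the Ap\'ery--Fermi equation becomes $h+1=\tau(k-\tau)$. This is the base change of $\cE$ branched over $\infty$ and $k^2/4-1=-8/\lambda$, that is, over $w_2(0)$ and $w_2(\lambda)$. The quotient of $\cE$ by its section of order two is $w_2^*\cE$, since both are semistable with the same $j$-invariant. This isogeny and its dual give the two maps.
\end{proof}

\subsection{The Picard lattice as a Galois module}

\begin{lemma}\label{l:pic}
Let $\lambda\in F$, and assume that $\Pic\Sbar_\lambda$ has rank $19$. Its discriminant group $\Delta$ is $(\ZZ/2\ZZ)^3\times\ZZ/3\ZZ$, and it has a basis permuted by $G_F$. An element $\sigma\in G_F$ acts trivially on it if $d(\sigma)$ is odd. If $d(\sigma)$ is even, $\sigma$ acts as a reflection, and its fixed subgroup in $\Delta$ has index two.
\end{lemma}

\begin{proof}
We use standard facts on elliptic surfaces \cite{SS}. The trivial lattice has rank $19$, so the Mordell--Weil group is finite. It contains $\ZZ/6\ZZ$ and embeds in the product $(\ZZ/6\ZZ)^3\times(\ZZ/2\ZZ)^2$ of the component groups. It is cyclic because there is a fibre $I_1$. Hence it equals $\ZZ/6\ZZ$. Now $\Delta$ is a subquotient of this product of order $6^3\cdot4/36=24$, which gives its structure.

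The sections are defined over $F$, and hence so are the components of the fibres $I_6$. The fibres $I_2$ lie over $\omega=\pm\sqrt{1+\lambda}$. Let $\Theta_\pm$ be their components not meeting the zero section, and let $e=\Theta_+-\Theta_-$. This vector is primitive since $e^2=-4$. By \eqref{eq:d}, $\sigma$ acts trivially if $d(\sigma)$ is odd, and by $x\mapsto x+\frac12(x\cdot e)e$ otherwise.

In the second case $(\sigma-1)\Delta$ is generated by $e/2$ and has order two. Also $x\cdot e$ is even for all $x\in\Pic\Sbar_\lambda$, so $\Pic\Sbar_\lambda=\ZZ\Theta_+\oplus e^\perp$ as a group. Extend the primitive vector $\Theta_++\Theta_-$ to a basis of $e^\perp$. This gives a basis consisting of $\Theta_+$, $\Theta_-$ and $17$ invariant classes.
\end{proof}

\section{Computation of the transcendental lattice}\label{sec:T}

\subsection{A correspondence with a product of elliptic curves}

\begin{proposition}\label{p:corr}
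There is a Hodge isometry $\theta\colon T_{S_\lambda}[\frac12]\to T_{E\times E'}[\frac12]$, induced by an algebraic correspondence with rational coefficients defined over $\overline{\QQ(\lambda)}$. In particular, $S_\lambda$ has geometric Picard number $19$ if and only if $E$ has no complex multiplication.
\end{proposition}

\begin{proof}
Let $Z$ be the minimal resolution of the double plane
\[
\nu^2=X(X-1)(X-U)\Big(U-\frac{c-2}{c}\Big)\Big(U-\frac{(c-1)^2}{c^2}\Big).
\]
It is branched along six lines with at most triple points, so it is a K3 surface. We construct rational maps of degree four to $Z$ from $S_\lambda$ and from $E\times E'$. The second construction is known; compare \cite{CDM}.

On $S_\lambda$ put
\[
P=\frac{(1+u)(1+v)}{1+uv},\qquad N=\Big(\frac{uv-1}{uv+1}\Big)^2 .
\]
These generate the invariants of $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u^{-1},v^{-1})$, and
\[
h=\frac{4P}{1-N},\qquad\Big(\frac{u-v}{1+uv}\Big)^2=N+P^2-2P .
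\]
Adjoining $\omega(u-v)(uv-1)/(uv+1)^2$ therefore gives a map of degree four to the double plane
\[
\nu^2=PN(N+P^2-2P)(N+4P/\lambda-1).
\]
Substitute $P=(cU+2-c)/X$ and $N=cP(X-U)$. As $4/\lambda=(c-1)^2/c$, we get
\[
N+P^2-2P=P(P-c)(1-X),\qquad N+4P/\lambda-1=(P-c)(4/\lambda-cU).
\]
These identities show that the substitution is birational and that the double plane is birational to $Z$.

On $\Kum(E\times E')$ put $x=tx'$. We obtain the curve
\[
\nu^2=t(t^2x'^2+atx'+b)(x'^2+a'x'+b')
\]
of genus one over the field of rational functions in $t$. The quartic splits, so the curve is isomorphic to its Jacobian. The cubic resolvent gives the Jacobian as
\[
\nu^2=(\xi-R)(\xi-e_+)(\xi-e_-),\qquad R=b't+b/t,\quad e_\pm=\tfrac12(aa'\pm192c^2),
\]
where we used $DD'=(192c^2)^2$. Since $(b't-b/t)^2=R^2-96^2$, this surface has a map of degree two to
\[
\nu^2=(R^2-96^2)(\xi-R)(\xi-e_+)(\xi-e_-).
\]
By \eqref{eq:products}, $e_-=-96(2c^2-4c+1)$. Hence $X=(\xi-e_-)/(192c^2)$ and $U=(R-e_-)/(192c^2)$ turn the last equation into that of $Z$.

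For either map $\pi$ of degree four, $\pi^*$ multiplies the form on $T_Z$ by $4$, and $\pi_*\pi^*=4$. The rational Hodge structures involved are irreducible, so $\pi^*$ becomes bijective after inverting $2$. Composing one pull-back with the inverse of the other gives $\theta$.
\end{proof}

\emph{From now on we assume that $\lambda\in F$ and that $E$ has no complex multiplication.} For $\lambda=4$ this holds by \cite{BFHN}, and also by Lemma~\ref{l:red} below. As $T_{S_\lambda}\otimes\QQ$ is irreducible of odd dimension, its only Hodge isometries are $\pm1$.

\subsection{The integral structure and the Galois action}

Choose a basis $e_1,e_2$ of $\Lambda=H_1(E,\ZZ)$ such that $e_1/6$ generates the marked subgroup of order six. Put $V=\Lambda\otimes\QQ$. For $d\mid6$, the lattice $\Lambda_d=\langle e_1/d,e_2\rangle$ is the homology of $E_{w_d(g)}$.

The mixed K\"unneth component of $H^2(E\times E',\ZZ(1))$ is $\Hom(\Lambda,\Lambda_3)\subset M_2(\QQ)$, with the form $x\cdot x=-6\det x$. The identity matrix is the class of the isogeny, so
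\begin{equation}\label{eq:TEE}
T_{E\times E'}=\left\{\mat{x_1}{x_2/3}{x_3}{-x_1}:x_j\in\ZZ\right\},\qquad x\cdot x=6x_1^2+2x_2x_3 .
\end{equation}
Let $T_0$ be the sublattice on which $x_3$ is even. Then $T_0\cong U(2)\oplus\langle6\rangle$.

Let $\cO=\End\Lambda\cap\End\Lambda_6$ be the order of integral matrices with lower left entry divisible by $6$. It contains $\mu_1=1$ and
\[
\mu_2=\mat2{-1}6{-2},\qquad\mu_3=\mat3{-1}6{-3},\qquad\mu_6=\mu_2\mu_3=-\mu_3\mu_2=\mat0160 ,
\]
which normalise it and satisfy $\mu_2^2=-2$, $\mu_3^2=3$, $\mu_6^2=6$. Hats denote profinite completion, and $\cO_p=\cO\otimes\ZZ_p$.

For $\sigma\in G_F$ let $\phi_\sigma\colon{}^\sigma E\to E$ be an isogeny of degree $d(\sigma)$, chosen to depend only on $d(\sigma)$. Let $\gamma_\sigma=\phi_\sigma\circ\sigma$, acting on $\widehat\Lambda\otimes\QQ$. By the modular description of $w_d$, at $p=2,3$ it exchanges the homothety classes of $\Lambda\otimes\ZZ_p$ and $\Lambda_6\otimes\ZZ_p$ if $p\mid d(\sigma)$, and fixes both otherwise. With $\chi$ the cyclotomic character, we thus have
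\begin{equation}\label{eq:gamma}
\gamma_\sigma\in\widehat\cO^\times\mu_{d(\sigma)},\qquad\det\gamma_\sigma=d(\sigma)\chi(\sigma),\qquad\gamma_\sigma\gamma_\tau=\kappa(\sigma,\tau)\gamma_{\sigma\tau}.
\end{equation}
Here $\kappa(\sigma,\tau)\in\QQ^\times$ is defined by $\phi_\sigma\circ{}^\sigma\phi_\tau=\kappa(\sigma,\tau)\phi_{\sigma\tau}$.

\begin{theorem}\label{t:T}
We have $\theta(T_{S_\lambda})=T_0$. Under this identification, $\sigma\in G_F$ acts by
\[
x\mapsto\epsilon(\sigma)\,\gamma_\sigma x\gamma_\sigma^{-1}.
\]
\end{theorem}

\begin{proof}
\emph{The action up to sign.} Regard $\theta$ as a correspondence from $S_\lambda$ to $E\times E$. Conjugate it by $\sigma$ and compose with $d(\sigma)^{-1}(\phi_\sigma\times\phi_\sigma)_*$. The result is an algebraic correspondence which induces $\Ad(\gamma_\sigma)\circ\theta\circ\sigma^{-1}$ on \'etale cohomology. This map is therefore a rational Hodge isometry, and so it equals $\pm\theta$. Hence $\sigma$ acts as $\delta(\sigma)\Ad(\gamma_\sigma)$, with the same sign $\delta(\sigma)$ at all primes.

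\emph{The sign.} At odd primes, $\theta(T_{S_\lambda})$ and $T_0$ agree by Proposition~\ref{p:corr}. Now $3T_0^\vee\otimes\ZZ_3$ is the trace zero part of $\cO_3$, and its upper left entry modulo $3$ identifies the $3$-part of $T_0^\vee/T_0$ with $\FF_3$. Conjugation by $\cO_3^\times$ acts trivially on this group, and conjugation by $\mu_6$ acts as $-1$. So $\Ad(\gamma_\sigma)$ acts on it as $\epsilon(\sigma)$, by \eqref{eq:d} and \eqref{eq:gamma}. By Lemma~\ref{l:pic}, $\sigma$ acts trivially on it. Hence $\delta=\epsilon$.

\emph{The lattice at $2$.} Assume first that $1+\lambda$ is not a square in $\QQ(\lambda)$, and take $F=\QQ(\lambda)$. Put $L=\theta(T_{S_\lambda})\otimes\ZZ_2$ and $L_0=T_0\otimes\ZZ_2$. After dividing the form by $2$, both are unimodular of rank three (Lemma~\ref{l:pic}), and hence odd. Two odd unimodular $\ZZ_2$-lattices in the same quadratic space are isometric \cite[93:16]{OM}. The orthogonal group of our space is $\pm\PGL_2(\QQ_2)$, so $L=\Ad(\gamma)L_0$ for some $\gamma$.

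Let $I$ be the edge of the Bruhat--Tits tree of $\PGL_2(\QQ_2)$ which joins the classes of $\Lambda$ and $\Lambda_2$. The lattice $L_0$ is the trace zero part of $\cO_2$. The ends of $I$ are the only lattice classes stable under all matrices in $L_0$. So $L_0$ and $I$ have the same stabiliser. Every $\gamma_\sigma$ stabilises $L$, and hence the edge $\gamma I$. By \eqref{eq:d}, some $\gamma_\sigma$ exchanges the ends of $I$. An automorphism of a tree which reverses an edge stabilises no other edge. Therefore $\gamma I=I$ and $L=L_0$.

\emph{The remaining parameters.} Let $g$ vary in a small disc. The orthogonal complement of the fibre components and sections of $S_\lambda$ is a constant lattice with a holomorphically varying period, and so is $T_0$. We have shown that they are Hodge isometric whenever $\lambda$ is transcendental. There are only countably many isometries between them. So one of these respects the periods at uncountably many points, and hence on the whole disc. At the given parameter it equals $\pm\theta$.
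\end{proof}

The lattice $\Pic\Sbar_\lambda$ is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Nik}. This proves part (a) of Theorems~\ref{t:Main1} and~\ref{t:Main2}.

\section{Computation of the Shioda--Inose partner}\label{sec:SI}

\subsection{The involution}

\begin{proposition}\label{p:iota}
The map $\iota$ is a Nikulin involution. If $Y$ is the minimal resolution of $S_\lambda/\iota$, then push-forward is an isometry $T_{S_\lambda}(2)\cong T_Y$.
\end{proposition}

\begin{proof}
The regular $2$-form $du\wedge dv/(uv\omega)$ is invariant under $\iota$. Push-forward embeds $T_{S_\lambda}(2)$ in $T_Y$ with finite index. The former has discriminant $8\cdot24=192$ up to sign, so it suffices to show that $|\disc T_Y|\ge192$.

The exchange of $u$ and $v$ is an involution with fixed points on the general fibre of $\cE$. Hence $h\colon Y\to\PP^1$ is a genus one fibration whose Jacobian $J$ is the twist of $\cE$ by $h(h-\lambda)$. The singular fibres of $J$ are $I_3^*,I_0^*,I_6,I_2,I_1$. Its sections are the sections of $S_\lambda$ that are negated by $\omega\mapsto-\omega$, and these form a group of order two. So $|\disc\Pic J|=4\cdot4\cdot6\cdot2/4=48$.

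The exchange of $u$ and $v$ preserves no edge of the Newton hexagon. So $\iota$ preserves none of the six sections of $S_\lambda$, and $Y\to\PP^1$ has no section. Its multisection index $l$ is therefore at least $2$. By \cite[Lemma 2.1]{Keu}, $|\disc\Pic\overline Y|=l^2|\disc\Pic J|\ge192$.
\end{proof}

\subsection{The abelian surface}

Two isomorphisms $E[2]\to E'[2]$ send $(0,0)$ to $(0,0)$. One of them is induced by the $3$-isogeny. Let $\psi$ be the other, and let $A$ be the quotient of $E\times E'$ by the graph of $\psi$.

Let $\cR\subset\cO$ be the order of elements of even trace. It has the basis
\[
1,\qquad\sx=\mat0100,\qquad\sy=\mat0060,\qquad\mat2000,
\]
and $\widehat\cR^\times=\widehat\cO^\times$.

\begin{proposition}\label{p:A}
There is a Hodge isometry $T_A\cong T_0$. Moreover $H_1(A,\ZZ)\cong\cR$, where the complex structure of $V\otimes\mathbb R$ acts by left multiplication.
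\end{proposition}

\begin{proof}
Take the basis $f_1=e_1/3$, $f_2=e_2+e_1/3$ of $\Lambda_3$. Then $\psi(e_j/2)=f_j/2$. So $H_1(A,\ZZ)\subset V\oplus V$ is generated by $\Lambda\oplus\Lambda_3$ and the vectors $m_j=\frac12(e_j,f_j)$.

Identify $H^2$ with $\bigwedge^2H_1$ by Poincar\'e duality, and use the basis $(e_1,0),(e_2,0),m_1,m_2$. A class in the mixed K\"unneth component cannot involve $m_1\wedge m_2$. The integral classes in that component are then found to be
\[
\tfrac12\sum n_{jk}\,(e_j,0)\wedge(0,f_k),\qquad n_{jk}\in\ZZ,\quad n_{12}\equiv n_{21}\bmod2 .
\]
These are the classes $x/2$, where $x\in\Hom(\Lambda,\Lambda_3)$ has even trace with respect to the bases $(e_j)$ and $(f_j)$. For the matrix in \eqref{eq:TEE}, this trace is $2x_1-x_3$. The intersection form of $A$ is four times that of $E\times E'$. So $x\mapsto x/2$ is a Hodge isometry from $T_0$ onto $T_A$.

Now regard pairs of vectors as matrices. Right multiplication by $m_2$ sends the basis of $\cR$ to $m_2$, $m_1+(0,f_1)$, $(0,f_2-f_1)$, $(0,f_1)$. This is a basis of $H_1(A,\ZZ)$.
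\end{proof}

Choose square roots with $\sqrt D\sqrt{D'}=192c^2$, and put $z_1=a/\sqrt D$ and $z_2=a'/\sqrt{D'}$. By \eqref{eq:products},
\[
z_1z_2=-(c^2-4c+1)/c^2,\qquad(z_1^2-1)(z_2^2-1)=c^{-4}.
\]
Hence $(z_1\pm z_2)^2=(z_1z_2\pm1)^2-c^{-4}$. For $s_\pm=(z_1\pm z_2)/2$ this reads
\begin{equation}\label{eq:spm}
s_+^2=2(2c-1)/c^3,\qquad s_-^2=(c-2)(c-1)^2/c^3 .
\end{equation}
Both are nonzero, since $\lambda\ne8$. The function $z=(2x+a)/\sqrt D$ presents $E$ as a double cover of the line, branched at $1,-1,\infty,z_1$. In the same way $E'$ is a double cover branched at $1,-1,\infty,z_2$.

\begin{proposition}\label{p:C}
The $3$-isogeny sends the points $z=\pm1$ of $E$ to the points $z=\mp1$ of $E'$. The surface $A$ is the Jacobian of the curve \eqref{eq:C}.
\end{proposition}

\begin{proof}
By continuity we may check the first claim as $g\to-1$. Then $c\to\infty$, so $z_1z_2\to-1$ and $z_1^2\to1$. Say $z_1\to1$ and $z_2\to-1$. The two curves acquire nodes, at $z=1$ and $z=-1$ respectively. On a Tate curve, the point of order two which stays away from the node is $-1\in\mathbb G_m$, and an isogeny of odd degree preserves it. So $z=-1$ on $E$ is sent to $z=1$ on $E'$.

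Thus $\psi$ matches the points $z=1$ of the two curves. The normalised fibre product of $E$ and $E'$ over the $z$-line has genus two, and by the classical gluing construction \cite[\S3]{HLP} its Jacobian is $A$. With $z=s_++\frac12s_-(t+t^{-1})$, its equation is
\[
y^2=t\big((s_-t^2+2s_+t+s_-)^2-4t^2\big).
\]
Substituting $t=x/(c^3s_+s_-)$ and using \eqref{eq:spm} gives \eqref{eq:C}.
\end{proof}

\begin{theorem}\label{t:SI}
Over $\CC$ we have $Y\cong\Kum(A)$. Every complex abelian surface $B$ with a Hodge isometry $T_B\cong T_{S_\lambda}$ is isomorphic to $A$. The surface $A$ is not a product of elliptic curves.
\end{theorem}

\begin{proof}
Theorem~\ref{t:T} and Propositions~\ref{p:iota} and~\ref{p:A} give Hodge isometries $T_Y\cong T_A(2)\cong T_{\Kum(A)}$. A K3 surface of Picard number at least $12$ is determined by its transcendental Hodge lattice \cite[Chapters 14 and 16]{Huy}. So $Y\cong\Kum(A)$.

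The lattice $\NS(B)$ lies in the genus of $T_0(-1)$. After dividing the form by $2$, this is an indefinite ternary genus of determinant $3$, which has one class \cite[Chapter 15, \S9]{CS}. So $\NS(B)\cong U(2)\oplus\langle-6\rangle$. The orthogonal group of its discriminant form has order four. It is generated by $-1$ and by the exchange of the two isotropic basis vectors of $U(2)$, and both of these lift to the lattice. Hence a Hodge isometry $T_B\cong T_A$ extends to $H^2$. By Shioda's Torelli theorem \cite{Shi}, $B$ is isomorphic to $A$ or to its dual, and a Jacobian is self-dual.

Finally, all intersection numbers in $\NS(A)$ are even, so $A$ is not a product.
\end{proof}

For $\lambda=4$ we may take $c=\varphi^2$. Then $c-1=\varphi$, $c-2=\varphi^{-1}$ and $2c-1=\varphi^3$, and rescaling $x$ by $\varphi^2$ in \eqref{eq:C} gives the curve of Theorem~\ref{t:Main1}. This proves part (b) of both theorems.

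\begin{remark}\label{r:correction}
For $\lambda=4$, the numbers $z_1^2,z_2^2$ are $2/(1\pm4\sqrt2+3\sqrt5)$. So $E$ and $E'$ are geometrically the two elliptic curves of \cite[\S5.1]{BFHN}. Their product has transcendental lattice $U\oplus\langle6\rangle$, in which $T_S$ has index two. In \cite{BFHN} they are obtained from a fibration of $S$ with two fibres $II^*$. That fibration has no section, and the construction gives the Shioda--Inose partner of its Jacobian.
\end{remark}

\begin{remark}
A complex K3 surface with the Picard lattice of $S$ has transcendental lattice isometric to $T_0$, since the genus has one class. Every period on $T_0$ comes from a complex structure on $V\otimes\mathbb R$, and hence from some $g$. The fixed points of $w_2,w_3,w_6$ have complex multiplication and do not occur. By Theorem~\ref{t:T}, the surface is therefore some $S_\lambda$.
\end{remark}

\section{Fields of definition}\label{sec:fields}

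\subsection{Cohomological Shioda--Inose structures}

By Theorem~\ref{t:SI}, we only have to study models of $A$ over $F$.

\begin{lemma}\label{l:models}
There is a cohomological Shioda--Inose structure $B$ over $F$ if and only if there is a locally constant map $\sigma\mapsto n_\sigma\in\GL_2(\QQ)$ with
\begin{equation}\label{eq:n}
n_\sigma n_\tau=\kappa(\sigma,\tau)n_{\sigma\tau},\qquad\eta_\sigma:=\gamma_\sigma n_\sigma^{-1}\in\widehat\cR^\times,\qquad\det n_\sigma=\epsilon(\sigma)d(\sigma).
\end{equation}
Every such $B$ arises from such a map, with $\sigma$ acting on its Tate module $\widehat\cR$ by $x\mapsto\gamma_\sigma xn_\sigma^{-1}$. Moreover:
\begin{enumerate}
\item[(i)] The $n_\sigma$ lie in $\cO$ and are simultaneously conjugate in $\GL_2(\QQ)$ to $\pm\mu_{d(\sigma)}$.
\item[(ii)] The trace of $\sigma$ on $\NS(\overline B)$ is $3,-1,1,1$ for $d(\sigma)=1,2,3,6$, respectively.
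\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\End(A)\otimes\QQ$ consists of the right multiplications by $M_2(\QQ)$. So the composites of $\sigma$ with quasi-isogenies ${}^\sigma A\to A$ are exactly the maps $x\mapsto\gamma_\sigma xn_\sigma^{-1}$ with $n_\sigma\in\GL_2(\QQ)$. Since $\gamma_\sigma$ normalises $\widehat\cR$, the quasi-isogeny is an isomorphism if and only if $\eta_\sigma\in\widehat\cR^\times$. The first condition in \eqref{eq:n} is the cocycle condition. By Weil descent, the first two conditions thus describe the models of $A$ over $F$.

The transcendental and algebraic parts of $\bigwedge^2(V\otimes V^\vee)$ are $\Sym^2V\otimes\bigwedge^2V^\vee$ and $\bigwedge^2V\otimes\Sym^2V^\vee$. After the Tate twist, $\sigma$ acts on them as
\[
\frac{d(\sigma)}{\det n_\sigma}\Ad(\gamma_\sigma)\qquad\text{and}\qquad\frac{d(\sigma)}{\det n_\sigma}\Ad(n_\sigma).
\]
By Theorem~\ref{t:T}, the Hodge isometry $T_{S_\lambda}\cong T_B$, which is unique up to sign, is equivariant if and only if the third condition holds.

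We have $n_\sigma=\eta_\sigma^{-1}\gamma_\sigma\in\widehat\cO\cap M_2(\QQ)=\cO$. The $n_\sigma$ define a homomorphism $G_F\to\PGL_2(\QQ)$ with finite image. If $d(\sigma)=1$, then $n_\sigma$ is an element of finite order in $\Gamma_0(6)$. This group has no elliptic elements, so $n_\sigma=\pm1$. Hence $\pm n_\sigma$ depends only on $d(\sigma)$. For $d(\sigma)=2,3,6$, the matrix $n_\sigma$ is not scalar but its square is. So it has trace zero and square $-2,3,6$, respectively. Two such matrices with different $d$ commute up to sign and are not proportional, so they anticommute. Now (i) follows from the Skolem--Noether theorem, and (ii) follows from (i).
\end{proof}

\begin{theorem}\label{t:cohom}
The surface $S_\lambda$ has a cohomological Shioda--Inose structure over $F$ if and only if $\big(3,(\lambda+1)(\lambda-8)\big)$ splits over $F$.
\end{theorem}

\begin{proof}
Applying $\phi_\sigma\circ{}^\sigma\phi_\tau=\kappa(\sigma,\tau)\phi_{\sigma\tau}$ to invariant differentials shows that $\kappa$ is a coboundary with values in $\overline F^\times$. So its class in $\Br F$ is zero.

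Let $\kappa'(\sigma,\tau)=\mu_{d(\sigma)}\mu_{d(\tau)}\mu_{d(\sigma\tau)}^{-1}$. Comparing determinants gives $\kappa'/\kappa=\pm1$. The matrices $\pm\mu_{d(\sigma)}$ satisfy the last two conditions of \eqref{eq:n}. By Lemma~\ref{l:models}, a structure therefore exists if and only if $\kappa'/\kappa$ is trivial in $H^2(G_F,\pm1)=(\Br F)[2]$. This holds if and only if $\kappa'$ is trivial in $\Br F$.

The class of $\kappa'$ is that of the twist of $M_2(F)$ by $\sigma\mapsto\Ad(\mu_{d(\sigma)})$. By \eqref{eq:d}, this twist is generated by the anticommuting elements
\[
\sqrt{1+\lambda}\;\mu_3\qquad\text{and}\qquad\tfrac12\sqrt{2(1+\lambda)(8-\lambda)}\;\mu_2 .
\]
So it is the algebra $\big(3(1+\lambda),(1+\lambda)(\lambda-8)\big)$. The algebra $(1+\lambda,-1-\lambda)$ is split. So is $(1+\lambda,8-\lambda)$, because $(1+\lambda)+(8-\lambda)=3^2$. Hence the class is that of $\big(3,(1+\lambda)(\lambda-8)\big)$.
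\end{proof}

For $\lambda=4$ the algebra is $(3,-20)\cong(3,-5)$.

\subsection{The Galois action on the two-torsion}

The relations $\sx^2=\sy^2=0$ and $\sx\sy+\sy\sx=6$ show that
\[
A[2]\cong\cR/2\cR=\FF_2[\sx,\sy]/(\sx^2,\sy^2).
\]
This ring is commutative, and conjugation by $\mu_6=\sx+\sy$ exchanges $\sx$ and $\sy$. A unit $\eta$ of $\cR\otimes\ZZ_2$ reduces to
\[
(1+\sx)^\alpha(1+\sy)^\beta(1+\sx\sy)^\delta
\]
for a unique $(\alpha,\beta,\delta)\in\FF_2^3$, which we call its \emph{type}. We have $\alpha=0$ if and only if $\eta$ is trivial on $\Lambda/2\Lambda$, and $\beta=0$ if and only if it is trivial on $\Lambda_2/2\Lambda_2$. Since traces in $\cR$ are even, $\det\eta\equiv(-1)^\delta\bmod4$.

\begin{lemma}\label{l:type}
Let $d(\sigma)$ be odd, and let $\gamma_\sigma$ have type $(\alpha,\beta,\delta)$. Then $\sigma(r_1)=(-1)^\alpha r_1$ and $\sigma(r_2)=(-1)^\beta r_2$.
\end{lemma}

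\begin{proof}
Label the points of order two with $x\neq0$ by the value of $a/(2x+a)$. This is compatible with Galois conjugation. The labels are $\pm z_1$ on $E$ and $\pm z_2$ on $E'$, and they are nonzero because neither $j$-invariant is $1728$. By Proposition~\ref{p:C}, the $3$-isogeny and its dual match $z_1$ with $-z_2$.

So $\alpha=0$ means $\sigma(z_1)=z_1$ if $d(\sigma)=1$, and $\sigma(z_1)=-z_2$ if $d(\sigma)=3$. If $\alpha=1$, the signs are opposite. Since $\sigma$ fixes $c$, it fixes $z_1z_2$. In all cases we get $\sigma(s_-)=(-1)^\alpha s_-$, and \eqref{eq:spm} gives the first claim. For the second, replace $g$ by $w_2(g)$. This replaces $\Lambda$ by $\Lambda_2$, $c$ by $1/c$, and $c(c-2)$ by $(1-2c)/c^2$.
\end{proof}

\subsection{Shioda--Inose structures}

\begin{proposition}\label{p:necessary}
Assume that $S_\lambda$ has a Shioda--Inose structure over $F$, with any involution. Then every $\sigma\in G_F$ satisfies one of the following:
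\begin{enumerate}
\item[(i)] $d(\sigma)=1$, and $\sigma$ fixes $r_1$ and $r_2$;
\item[(ii)] $d(\sigma)=3$, and $\sigma$ negates $r_1$, $r_2$ and $i$;
\item[(iii)] $d(\sigma)=6$, and $\sigma$ negates $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\iota'$ be the involution and $B$ the abelian surface. The two descriptions of the Picard group of $\Kum(\overline B)$ give an isomorphism of Galois representations
\[
(\Pic\Sbar_\lambda\otimes\QQ)^{\iota'}\oplus\QQ^{\mathrm{Fix}(\iota')}\cong(\NS(\overline B)\otimes\QQ)\oplus\QQ^{B[2]} .
\]
As $\iota'$ has eight fixed points, the first summand has dimension $11$. By Lemma~\ref{l:pic}, the trace of $\sigma$ on the left is at least $11$ if $d(\sigma)$ is odd, and at least $9$ otherwise. By Lemma~\ref{l:models}(ii), $\sigma$ fixes at least $8,10,10,8$ points of $B[2]$ for $d(\sigma)=1,2,3,6$. So $\sigma-1$ has rank at most one on $B[2]$, and it vanishes if $d(\sigma)$ is $2$ or $3$.

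On $\cR/2\cR$, the element $\sigma$ acts by $x\mapsto\eta_\sigma\cdot n_\sigma xn_\sigma^{-1}$. Conjugation by $n_\sigma$ is trivial if $d(\sigma)$ is odd, and exchanges $\sx$ and $\sy$ otherwise. Let $(\alpha,\beta,\delta)$ be the type of $\eta_\sigma$. Since $\det\eta_\sigma=\epsilon(\sigma)\chi(\sigma)$, we have
\begin{equation}\label{eq:i}
\sigma(i)=(-1)^\delta\epsilon(\sigma)\,i .
\end{equation}

Let $d(\sigma)=1$. Multiplication by $\eta_\sigma-1$ has rank at most one, so $\alpha=\beta=0$. As $\gamma_\sigma=\pm\eta_\sigma$, Lemma~\ref{l:type} gives (i).

Let $d(\sigma)=3$. Then $\eta_\sigma$ has type $(0,0,0)$. So $\sigma(i)=-i$, and $\gamma_\sigma$ has the same type as $n_\sigma$. Write $n_\sigma=\left(\begin{smallmatrix}k&l\\6m&-k\end{smallmatrix}\right)$, so that $k^2+6lm=3$. Reducing modulo $4$ shows that $l$ and $m$ are odd. Lemma~\ref{l:type} gives (ii).

Let $d(\sigma)$ be even. Then $\sigma-1$ sends $\sx$, $\sy$ and $1$ to
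\[
\sx+\sy+\alpha\sx\sy,\qquad\sx+\sy+\beta\sx\sy,\qquad\alpha\sx+\beta\sy+(\alpha\beta+\delta)\sx\sy .
\]
So $\sigma-1\ne0$, which excludes $d(\sigma)=2$. Rank one forces $\alpha=\beta$ and $\delta=0$, and \eqref{eq:i} gives (iii).
\end{proof}

\begin{theorem}\label{t:strict}
If $M_\lambda\subset F$, then $S_\lambda$ has a Shioda--Inose structure over $F$. Conversely, if it has one, then $M_\lambda\subset F(i)$, and for $\lambda=4$ even $M_4\subset F$.
\end{theorem}

\begin{proof}
Note that $M_\lambda=\QQ(i,g,r_1,r_2)$ by \eqref{eq:roots}. Let $M_\lambda\subset F$. Then $d(\sigma)=1$ for all $\sigma$, and we take $\phi_\sigma=1$ and $n_\sigma=1$ in Lemma~\ref{l:models}. For the resulting model $B$, the action on $\NS(\overline B)$ is trivial. By Lemma~\ref{l:type} and $i\in F$, each $\gamma_\sigma$ has type $(0,0,0)$, so the action on $B[2]$ is trivial too. Hence $G_F$ acts trivially on $\Pic\Kum(\overline B)$.

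Six fixed points of $\iota$ have $\omega=0$ and $u=v$ equal to
\[
\pm i,\qquad\frac{1\pm ir_1}{c-1},\qquad\frac{-c\pm ir_2}{c-1}.
\]
The other two lie above the node $u=v=-1$ of \eqref{eq:family}. Its tangent cone is $\omega^2=-2\lambda(u+1)(v+1)$, and they are the directions $(u+1:v+1:\omega)=(1:-1:\pm\sqrt{2\lambda})$. Since $(ir_1r_2)^2=c^2(8-\lambda)/\lambda$, all eight points are defined over $M_\lambda$. With Lemma~\ref{l:pic}, this shows that $G_F$ acts trivially on $\Pic\overline Y$.

An isomorphism $Y\cong\Kum(B)$ as in Theorem~\ref{t:SI} is defined over $\overline F$, because K3 surfaces have no vector fields. It is equivariant on the Picard lattices by the above. It is also equivariant on the transcendental lattices, where it induces the given Hodge isometry up to sign. Automorphisms of a K3 surface act faithfully on $H^2$, so the isomorphism equals all its conjugates and is defined over $F$.

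Conversely, assume that a structure over $F$ exists. By Proposition~\ref{p:necessary}, an element of $G_F$ that fixes $i$ also fixes $g$, $r_1$ and $r_2$. Hence $M_\lambda\subset F(i)$.

Now let $\lambda=4$ and $c=\varphi^2$. Then $r_1^2=\varphi$ and $r_1r_2=\pm i\varphi^2$. In cases (i) and (ii), $\sigma$ fixes $\varphi$ and $r_1r_2$, so it fixes $i$. In case (iii), $\sigma^2$ falls under (i) and fixes $r_1$. So $\sigma$ fixes $r_1\sigma(r_1)$, whose square is $\varphi\,\sigma(\varphi)=-1$. Thus every $\sigma\in G_F$ fixes $i$, and $M_4\subset F$.
\end{proof}

We have $M_4=\QQ(i,\sqrt2,\sqrt\varphi)$. The dihedral field $\QQ(i,\sqrt\varphi)$ of degree $8$ has quadratic subfields $\QQ(i)$ and $\QQ(\sqrt{\pm5})$, so $[M_4:\QQ]=16$. This completes the proofs of Theorem~\ref{t:Main1}(c) and Theorem~\ref{t:Main2}.

\section{The modular form and the Brauer group}\label{sec:modular}

In this section $\lambda=4$ and $F=\QQ$, so that $\epsilon=\big(\frac{10}\cdot\big)$. We take
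\[
g=-2\varphi(2+\sqrt2),\qquad g'=-2\varphi(2-\sqrt2),\qquad K=\QQ(g)=\QQ(\sqrt2,\sqrt5).
\]

\subsection{Reduction of the elliptic curve}

Let $\mathfrak p_2=(\sqrt2)$, $\mathfrak p_5=(\sqrt5)$ and $\mathfrak p_7=(3-\sqrt2)$. Each $\mathfrak p_p$ is a prime of $K$ with residue field $\FF_{p^2}$.

\begin{lemma}\label{l:red}
At every finite prime of $K$, some quadratic twist of $E$ has good reduction. The curve $E$ itself has good reduction at $\mathfrak p_2,\mathfrak p_5,\mathfrak p_7$, with Frobenius traces $t_2=2$, $t_5=2$, $t_7=8$. It has no complex multiplication.
\end{lemma}

\begin{proof}
We have $gg'=8\varphi^2$, $(g+1)(g'+1)=9$ and $8-g=g'(g+1)$. So $b$ and $D$ are units away from $6$. At a prime above $3$, the element $g+g'+2=2-8\varphi$ is a unit, so $g+1$ has valuation $0$ or $2$. In the first case $E$ has good reduction. In the second, $b$ and $D$ have valuation $2$, and the twist by $3$ has good reduction.

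At $\mathfrak p_2$, rescale \eqref{eq:Tate} by $\sqrt2$. The coefficients become $(g+2)/\sqrt2$, $g(g+1)/\sqrt8$ and $g/2$. The reduction is the smooth curve $y^2+\varphi y=x^3$ over $\FF_4$. It has three points, so $t_2=2$.

For $p=5,7$, the trace is congruent modulo $p$ to the norm of the Hasse invariant. It is also congruent to $p^2+1\equiv2$ modulo $6$, because there is a point of order six.
\begin{itemize}
\item Modulo $\mathfrak p_5$ we have $g=-2-\sqrt2$, $a=1+3\sqrt2$ and $b=-1-\sqrt2$. The Hasse invariant $a^2+2b=2-\sqrt2$ has norm $2$.
\item Modulo $\mathfrak p_7$ we have $g=4\varphi$, $a=1$ and $b=\varphi+2$. The Hasse invariant $a^3+6ab=-\varphi^2$ has norm $1$.
\end{itemize}
The bound $|t_p|\le2p$ now gives $t_5=2$ and $t_7=8$. These two reductions are ordinary, with the different endomorphism algebras $\QQ(\sqrt{-6})$ and $\QQ(\sqrt{-33})$. So $E$ has no complex multiplication.
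\end{proof}

For $p=2,5,7$, choose a Frobenius element $\Phi_p\in G_\QQ$ at a prime above $\mathfrak p_p$ with $\epsilon(\Phi_p)=-1$. This is possible since $\epsilon$ is ramified at $2$ and $5$, and $\epsilon(7)=-1$. Then $\Phi_p^2$ is a Frobenius element of $K$ at $\mathfrak p_p$. If $\pi,\bar\pi$ are its eigenvalues on $E$, then $\pi/\bar\pi=(\pi/p)^2$. By Theorem~\ref{t:T}, the characteristic polynomial of $\Phi_p$ on $T_S\otimes\QQ_\ell$, for $\ell\ne p$, is therefore
\begin{equation}\label{eq:charpoly}
(X+1)\Big(X^2\pm\frac{t_p}{p}X+1\Big)
\end{equation}
for some choice of sign.

\subsection{The newform of level 40}

\begin{proof}[Proof of Theorem~\ref{t:Main1}(d)]
The curve $E$ is a $\QQ$-curve without complex multiplication. By Ribet \cite{Rib} and Khare--Wintenberger \cite{KW}, there is a newform $f_0$ of weight $2$ whose projective $\ell$-adic representations are given by $\sigma\mapsto\gamma_\sigma$. The local representations of $f_0$ are independent of $\ell$ and determine its level \cite{Car}.

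For $p\nmid10$, the inertia group $I_p$ lies in $G_K$. By Lemma~\ref{l:red} it acts by scalars.

Let $p\in\{2,5\}$ and $\ell=3$. The group $I_p\cap G_K=I_p\cap\ker\epsilon$ acts by scalars. The other elements of $I_p$ do not, since for them $\det\gamma_\sigma$ has odd $3$-adic valuation. So the projective image of $I_p$ has order two, and that of the decomposition group is abelian. The latter centralises the image of $\Phi_p^2$, whose eigenvalue ratio $\pi/\bar\pi$ is not $\pm1$. It therefore lies in a torus. Hence the local representation of $f_0$ is a sum of two characters whose ratio is $\epsilon$ on $I_p$.

Twisting $f_0$ by a suitable Dirichlet character, we obtain a newform $f$ which is unramified away from $10$ and on which $I_2$ and $I_5$ act by $1\oplus\epsilon$. It has level $40$ and character $\epsilon$. Its representation $V_f$ has determinant $\epsilon\chi$, so Theorem~\ref{t:T} gives
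\[
T_S\otimes\overline\QQ_\ell\cong\epsilon\otimes\Ad^0V_f\cong\Sym^2V_f\otimes\chi^{-1}.
\]
Together with Lemma~\ref{l:pic}, this proves the formula for the $L$-function.

The twists of $f$ by the four characters of $\Gal(K/\QQ)$ are distinct, because $f$ has no complex multiplication. They have the same level, character and symmetric square. The space $S_2(40,\epsilon)$ has dimension $72/12-2=4$ \cite{CO}, so they are all of its newforms.

Finally, any newform with the same projective representation is a twist $f\otimes\psi$. Write $\mathfrak c_p$ for the conductor exponent at $p$. Then $\mathfrak c_p(f\otimes\psi)=\mathfrak c_p(\psi)+\mathfrak c_p(\psi\epsilon)\ge\mathfrak c_p(\epsilon)$, so the level is divisible by $40$.
\end{proof}

\begin{corollary}
The transcendental part of $H^2(\Sbar)$ has conductor $40$. Its Euler factor at $p=2,5$ is $(1+2p^{-s}+p^{2-2s})^{-1}$.
\end{corollary}

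\begin{proof}
At $p=2,5$ inertia acts by $\epsilon\oplus1\oplus1$, and the quadratic factor in \eqref{eq:charpoly} belongs to the inertia invariants. The element $\Phi_p$ fixes the $3$-part of $\Delta$. So for $\ell=3$ the value of \eqref{eq:charpoly} at $X=1$ is divisible by $3$. This forces the sign $+$ for both primes.
\end{proof}

\subsection{An application: the full Brauer group}

The use of the discriminant group below follows an idea of Gvirtz and Skorobogatov \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{t:Main1}(e)]
Write $G=G_\QQ$, $T=T_S$, $N=\Pic\Sbar$ and $H=H^2(\Sbar,\QQ/\ZZ(1))$. There is an exact sequence
\[
0\to T\otimes\QQ/\ZZ\to H\to N^\vee\otimes\QQ/\ZZ\to0 .
\]
The subgroups $T\otimes\QQ/\ZZ$ and $N\otimes\QQ/\ZZ$ of $H$ meet in $\Delta$, and $\Br\Sbar=H/(N\otimes\QQ/\ZZ)$.

We first show that $(T\otimes\QQ/\ZZ)^G=\Delta^G$. The order of the $\ell$-part of the left side divides $\det(1-\Phi_p)$ in $\ZZ_\ell$. For odd $\ell$ take $p=2$, where \eqref{eq:charpoly} gives the value $2$ or $6$. For $\ell=2$ take $p=7$, where it gives $12/7$ or $44/7$. So $(T\otimes\QQ/\ZZ)^G$ has order at most $12$. It contains $\Delta^G$, which has order $12$ by Lemma~\ref{l:pic}.

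Now let $\mathcal A\in\Br S$. By the Kummer sequence, its image in $\Br\Sbar$ lifts to some $x\in H^G$. The lattices $N$ and $N^\vee$ are permutation modules, so their first cohomology vanishes. Hence the image of $x$ in $N^\vee\otimes\QQ/\ZZ$ comes from an element of $(N\otimes\QQ)^G$. After subtracting this element, we may assume that
\[
x\in(T\otimes\QQ/\ZZ)^G=\Delta^G\subset N\otimes\QQ/\ZZ .
\]
So $\mathcal A$ vanishes in $\Br\Sbar$. As $H^1(G,N)=0$, the Hochschild--Serre spectral sequence shows that $\mathcal A$ comes from $\Br\QQ$. The map $\Br\QQ\to\Br S$ is injective because $S$ has a rational point.
\end{proof}

\end{document}
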